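# SAMPLE PATH LARGE DEVIATIONS FOR MULTICLASS FIFO QUEUEING NETWORKS WITH FEEDBACK AT FIXED LOAD

Claude

*Autonomous unpublished manuscript*

We study open multiclass queueing networks with first in first out service and deterministic routes which may form arbitrary cycles. The stations on cycles are of Kelly type. From a sample path large deviation principle for the arrival and service processes we deduce one for the flows, queue lengths and delays, with an explicit integral rate function. No heavy traffic limit is taken: initially empty networks may carry any load, and stationary networks any load below 1. The input must satisfy a controllability condition. It holds for phase-type distributions, and also allows constant service times at stations with Poisson cross traffic. The map from the input to the network behavior is multivalued, so that the contraction principle does not apply. For renewal input we obtain the exponential decay rates of stationary queue lengths and end-to-end sojourn times.

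**1. Introduction.** How fast does the probability of a long queue or a long delay decay in a network whose first in first out (fifo) buffers are shared by several streams of customers? Without feedback this question can be attacked one station at a time [3, 19]. Majewski [12] obtained sample path large deviation principles for multiclass feedforward networks, including stationary ones, when the load tends to 1. His work transfers results of Puhalskii [14] on single class networks. In that regime the state collapses to the workload vector, and the network is approximated by a continuous reflection map. In this work we allow feedback and keep the load fixed.

At fixed load, the published theory for networks with feedback concerns models in which the queue lengths form a sufficient macroscopic state. Dupuis and Ellis [7] proved a large deviation principle for a class of finite-dimensional Markov models. The rate function of Jackson networks was identified in [2, 8]. Puhalskii [15] and Lelarge [11] treated single class networks with more general input, and Puhalskii [16, 17] treated their stationary distributions. We know of no published sample path large deviation principle for multiclass fifo networks with feedback at fixed load.

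There are two obstacles. First, the order of the classes in a long buffer survives the scaling. The macroscopic state is therefore a curve, and an error made while a buffer fills is replayed when it is served. Second, feedback can amplify such errors. Fifo networks may be unstable at subcritical load [4, 20], even with class independent service rates if the arrivals vary in time [1]. Their fluid equations may have several solutions [10].

We prove the large deviation principle when every station on a cycle is of Kelly type, in the sense that the service processes of its classes have the same rate function. Theorem 1 deals with initially empty networks and Theorem 5 with stationary ones. Both use the input only through its large deviations, so that inter arrival and service times may be dependent. They show that every solution of the fluid equations is realized on the exponential scale, at the cost of the cheapest input which admits it.

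As in [11, 15, 18], the lower bound is reduced to the density of inputs which determine the network behavior uniquely. The main step is to prove this density. We describe a path by the arrival times of the customers in service. In these coordinates each flow is a finite composition of monotone functions. We approximate the coordinates and construct the input afterward, so that errors are never passed through the dynamics. A small time change, combined with extra cross traffic where a server cannot be slowed down, repairs the cost. Uniqueness for the approximating inputs follows from a variant of Bramson's entropy [5]. The use of the whole time axis for stationary networks follows [12].

We do not treat priorities, random routing, or class dependent service on cycles.

The work is organized as follows. Section 2 fixes notation. Sections 3 and 4 treat initially empty and stationary networks. Section 5 applies the results to renewal input. Appendix A analyzes fluid networks with linear input, and Appendix B proves the approximation result.

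**2. Preliminaries.** We let $\mathbb T$ be $\mathbb R_+$ or $\mathbb R$, and $\mathcal I$ the set of nondecreasing right continuous real functions on $\mathbb T$. For $\mathbb T=\mathbb R_+$ these functions are nonnegative, with $f(0-):=0$. Convergence in $\mathcal I$ is convergence in $L^1$ on bounded intervals or, equivalently, at all continuity points of the limit in the interior of $\mathbb T$. It is locally uniform if the limit is continuous and, for $\mathbb T=\mathbb R_+$, vanishes at 0. Products carry the product topology and its Borel sets.

We write $|v|$ for the $\ell^1$-norm of a vector and $\mathrm{id}$ for the identity. *Piecewise linear* means continuous with finitely many linear pieces. The constant $C$ may change from line to line.

A sequence $(X_n)$ satisfies a *large deviation principle* with normalizing sequence $b_n\to\infty$ and good rate function $I$ if $I$ has compact level sets and
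$$\limsup_{n}b_n^{-1}\log P(X_n\in F)\le-\inf_F I,\qquad \liminf_{n}b_n^{-1}\log P(X_n\in O)\ge-\inf_O I$$
for closed sets $F$ and open sets $O$; see [6].

A *local rate function* with mean $\bar v>0$ is a convex lower semicontinuous function $L:\mathbb R_+\to[0,\infty]$ which vanishes exactly at $\bar v$ and satisfies $L(v)/v\to\infty$ as $v\to\infty$. For $\beta=0$ we read $\beta L(v/\beta)$ as $0$ if $v=0$, and as $\infty$ otherwise. This expression is then convex and lower semicontinuous in $(v,\beta)$, and
$$(\beta+\beta')L\Big(\frac{v+v'}{\beta+\beta'}\Big)\le\beta L\Big(\frac v\beta\Big)+\beta'L\Big(\frac{v'}{\beta'}\Big).\tag{1}$$
By convexity, for every $\varepsilon>0$ there is a $C_\varepsilon$ with
$$|v-\bar v|\le\varepsilon+C_\varepsilon L(v).\tag{2}$$
The local rate function of a Poisson process with intensity $w$ is $\ell(v|w):=v\log(v/w)-v+w$.

**3. Large deviations for initially empty networks.** We consider finitely many single server stations $j$ and finitely many routes $r$. A route is a sequence of $n_r$ stations, with repetitions allowed. A *class* is a pair $k=(r,i)$ with $1\le i\le n_r$, and we put $k^-:=(r,i-1)$. The nonempty set $\mathcal K_j$ consists of the classes served at station $j$. The *routing graph* has an edge from $j$ to $j'$ if some route visits $j'$ immediately after $j$.

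An *input* $x=(a,s)$ consists of functions $a_r,s_k\in\mathcal I$ which vanish at 0. Here $a_r$ counts the arrivals on route $r$, and $s_k(u)$ counts the class $k$ services completed in cumulative busy time $u$. We describe the network by *flows* $d_{(r,0)}=a_r$ and $d_k\in\mathcal I$, where $d_k$ counts the departures from class $k$, and by functions $\sigma_j\in\mathcal I$. The value $\sigma_j(t)$ is the time at which the customer in service arrived at station $j$, and $\sigma_j(t)=t$ if the station is empty.

We call $z=(d,\sigma)$ a *behavior* of $x$ if there are nondecreasing busy times $u_k$ such that, for every $j$ and $k\in\mathcal K_j$,
$$\sigma_j(t)\le t,\qquad d_{k^-}(\sigma_j(t)-)\le d_k(t)\le d_{k^-}(\sigma_j(t)),\tag{3}$$
$$d_k=s_k\circ u_k,\tag{4}$$
$$y_j:=\mathrm{id}-\sum_{k\in\mathcal K_j}u_k\ \text{ is nondecreasing, and }\ y_j\circ\sigma_j=y_j.\tag{5}$$
For $\mathbb T=\mathbb R_+$ we also require $u_k(0)=0$. Condition (3) expresses the fifo discipline. Condition (5) says that the server has not idled since the customer in service arrived. A network with discrete customers satisfies these conditions under any rule for breaking ties. They are preserved when time and quantities are rescaled.

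The queue lengths are $q_k:=d_{k^-}-d_k\ge0$. We write
$$\mathbf A_j:=(d_{k^-})_{k\in\mathcal K_j},\qquad \mathbf D_j:=(d_k)_{k\in\mathcal K_j}.$$
We let $A_j,D_j$ be the sums of their components and put $Q_j:=A_j-D_j$. The following facts are immediate from (3) and (5):

- The functions $u_k$ are 1-Lipschitz.
- The set $\{\sigma_j<\mathrm{id}\}$ is open, and $y_j$ is locally constant on it.
- Any two vectors $\mathbf A_j(t)$ and $\mathbf D_j(t')$ are comparable in the componentwise order.
- If the flows are continuous, then
$$d_k=d_{k^-}\circ\sigma_j\qquad\text{for }k\in\mathcal K_j.\tag{6}$$

We fix local rate functions $L_r$ with means $\alpha_r$ and $L_k$ with means $\mu_k$. We call these means the *nominal rates*, and write $\alpha_k:=\alpha_r$ for $k=(r,i)$. We set
$$I(x):=\sum_r\int_{\mathbb T}L_r(\dot a_r)\,dt+\sum_k\int_{\mathbb T}L_k(\dot s_k)\,dt$$
if $x$ is a locally absolutely continuous input, and $I(x):=\infty$ otherwise.

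Station $j$ is of *Kelly type* if all $L_k$ with $k\in\mathcal K_j$ equal one function $L_j$, with mean $\mu_j$. We assume the following conditions throughout.

**(K)** Every station on a directed cycle of the routing graph, loops included, is of Kelly type.

**(C)** We have $L_r(0)<\infty$ for every route, and every station $j$ satisfies one of the following:

- **(C1)** $L_k(0)<\infty$ for every $k\in\mathcal K_j$.
- **(C2)** Station $j$ is of Kelly type, and some route $r_j$ consists of a single visit to $j$ and satisfies $L_{r_j}(v)=O(v^p)$ as $v\to\infty$ for every $p>1$.

For $v\in\mathbb R_+^{\mathcal K_j}$ we define
$$M_j^1(v):=\min_{\beta\ge0,\,|\beta|=1}\sum_{k\in\mathcal K_j}\beta_kL_k\Big(\frac{v_k}{\beta_k}\Big),\qquad M_j^0(v):=\min_{\beta\ge0,\,|\beta|\le1}\sum_{k\in\mathcal K_j}\beta_kL_k\Big(\frac{v_k}{\beta_k}\Big).\tag{7}$$
These functions are convex and lower semicontinuous, and $M_j^0\le M_j^1$. At a station of Kelly type, (1) shows that for $v\ne0$ the minima are attained with $\beta$ proportional to $v$, and that
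$$M_j^1(v)=L_j(|v|),\qquad M_j^0(v)=L_j(\max\{|v|,\mu_j\}).\tag{8}$$

A *fluid path* is a pair $z=(d,\sigma)$ with components in $\mathcal I$ such that $d$ is locally absolutely continuous, $a(0)=0$, $\sigma_j\le\mathrm{id}$, and (6) holds. We put
$$J(z):=\int_{\mathbb T}\Big(\sum_rL_r(\dot a_r)+\sum_{j:\,\sigma_j(t)<t}M_j^1(\dot{\mathbf D}_j)+\sum_{j:\,\sigma_j(t)=t}M_j^0(\dot{\mathbf D}_j)\Big)\,dt\tag{9}$$
for fluid paths, and $J(z):=\infty$ otherwise. In the rest of this section $\mathbb T=\mathbb R_+$.

THEOREM 1. *Assume* (K) *and* (C). *Let $(X_n)$ be random inputs which satisfy a large deviation principle with normalizing sequence $(b_n)$ and good rate function $I$. Let $Z_n$ be almost surely a behavior of $X_n$. Then $(Z_n)$ satisfies a large deviation principle with normalizing sequence $(b_n)$ and good rate function $J$. Moreover,*
$$J(z)=\inf\{I(x): z\text{ is a behavior of }x\}.\tag{10}$$

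We make three remarks before the proof.

REMARK 1. There is no condition on the load. For the flows alone, the rate function is (9) with $\{\sigma_j<\mathrm{id}\}$ replaced by $\{Q_j>0\}$, since the largest $\sigma_j$ compatible with the flows is the cheapest. Large deviation principles for the queue lengths follow by contraction.

REMARK 2. Condition (C1) says that a server can be stalled at finite cost. Under (C2), cross traffic takes the place of a stall. This covers constant service times, for which $L_j=\infty$ off $\mu_j$, in networks where every station also carries a Poisson stream of its own.

REMARK 3. An input of finite cost can have several behaviors; compare [10]. Take exponential distributions and the routes $(1,1,2)$ and $(2,2,1)$. Consider an input which near 0 has arrival slopes 1 and service slopes $6,6,4/7$ at the three stages of each route. With $\sigma_1(t)=t$ and $\sigma_2(t)=t/2$, the flows (6) occupy the two servers for fractions $37/48$ and $1$ of the time. This is a behavior near 0, and so is its mirror image. Thus (10) is not an instance of the contraction principle.

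LEMMA 2. *Let $I(x)<\infty$.*

1. *If $z_n$ is a behavior of $x_n$ and $x_n\to x$, then a subsequence of $(z_n)$ converges to a behavior of $x$.*
2. *Every behavior $z$ of $x$ satisfies $J(z)\le I(x)$.*

PROOF. The inputs converge locally uniformly. Along a subsequence the busy times converge locally uniformly, and then so do the flows, by (4). By Helly's theorem we may assume that the $\sigma_j$ converge as well. Conditions (3) and (5) pass to the limit at the continuity points of the limiting $\sigma_j$, and extend to all times by right continuity. This proves statement 1.

By (4), a behavior of $x$ is a fluid path, and a change of variables gives
$$\int\dot u_kL_k(\dot d_k/\dot u_k)\,dt\le\int L_k(\dot s_k)\,dt.$$
The sum $\sum_{k\in\mathcal K_j}\dot u_k$ is at most 1, and it equals 1 on $\{\sigma_j<\mathrm{id}\}$. Statement 2 follows from (7). $\square$

Let $x$ be an input and let $z$ satisfy (3)–(5) on an interval $[t_1,t_2]$, with $\sigma_j(t_1)=t_1$ for every $j$. We call $(x,z)$ a *regular pair on $[t_1,t_2]$* if two conditions hold. First, all components of $x$ and $z$ are piecewise linear and strictly increasing. Second, at each station of Kelly type the slopes $\dot s_k(u_k(t))$, $k\in\mathcal K_j$, coincide for all but finitely many $t$.

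PROPOSITION 3. *Let $\mathbb T$ be $\mathbb R_+$ or $\mathbb R$, and let $(x,z)$ be a regular pair on $[t_1,t_2]$. Every behavior $\tilde z$ of $x$ with $\tilde q(t_1)=0$ coincides with $z$ on $]t_1,t_2]$.*

PROOF. The flows of $\tilde z$ are Lipschitz and agree with those of $z$ at $t_1$. We first consider one station $j$. For $v\in\mathbb T^{\mathcal K_j}$ we put $G(v):=\sum_k s_k^{-1}(v_k)$. By (4),
$$G(\tilde{\mathbf D}_j(t))=t-\tilde y_j(t).$$
Hence $G(\tilde{\mathbf A}_j)-\mathrm{id}+\tilde y_j$ is nonnegative and vanishes exactly when $\tilde Q_j=0$, and $\tilde y_j$ increases only at such times. By uniqueness for the one-dimensional Skorokhod problem, $\tilde{\mathbf A}_j$ on $[t_1,t]$ determines $\tilde y_j$ on $[t_1,t]$. Moreover, $\tilde{\mathbf D}_j(t)$ is the only point of the monotone curve $\tilde{\mathbf A}_j([t_1,t])$ at which $G$ equals $t-\tilde y_j(t)$. This has two consequences.

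(i) If $\tilde{\mathbf A}_j=\mathbf A_j$ on $[t_1,t]$, then $\tilde{\mathbf D}_j=\mathbf D_j$ on $[t_1,t]$.

(ii) If in addition $Q_j(t)>0$, then $\tilde{\mathbf D}_j=\mathbf D_j$ also on a right neighborhood of $t$. Indeed, both idle times are constant there, and both departure vectors lie on $\mathbf A_j([t_1,t])$.

Suppose that all flows agree on $[t_1,t_0]$, where $t_0<t_2$. We show that they agree slightly beyond $t_0$. For stations with $Q_j(t_0)>0$ this is (ii). We delete these stations from the routing graph, and treat the strongly connected components of the remaining graph in topological order. When a component is treated, the flows entering it are already known to agree slightly beyond $t_0$. If it contains no cycle, it is a single station and (i) applies.

Otherwise all its stations are of Kelly type, by (K). We regard the component as a network whose routes are the maximal segments of the original routes inside it. It is empty at $t_0$. Just after $t_0$ its entering flows are linear with positive slopes, and all classes at station $j$ have the same service slope $\nu_j$. Let $\xi_j\in\,]0,1]$ and $f_k$ be the right derivatives of $\sigma_j$ and $d_k$ at $t_0$. By (4)–(6), we have $f_k=\xi_jf_{k^-}$ and $\sum_{k\in\mathcal K_j}f_k\le\nu_j$, with equality if $\xi_j<1$. Statement 1 of Lemma A.1 shows that $\tilde d_k$ also has slope $f_k$ just after $t_0$.

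By continuity the flows agree on $[t_1,t_2]$. As they are strictly increasing, (6) gives $\tilde\sigma=\sigma$ on $]t_1,t_2]$. $\square$

The following result is proved in Appendix B.

PROPOSITION 4. *Let $J(z)<\infty$ and $T>0$. There are regular pairs $(x_m,z_m)$ on intervals $[0,T_m]$ with $T_m\ge T$ such that $\limsup_mI(x_m)\le J(z)$ and $z_m\to z$ on $[0,T]$. The convergence is uniform for the flows and in $L^1$ for the $\sigma_j$.*

PROOF OF THEOREM 1. We let $J_*$ be the right-hand side of (10). By Lemma 2, $J_*$ has compact level sets and $J\le J_*$.

Let $F$ be closed and $\lambda<\inf_FJ_*$. By statement 1 of Lemma 2, the compact set $\{I\le\lambda\}$ has an open neighborhood $\mathcal N$ in which no input has a behavior in $F$. Hence $P(Z_n\in F)\le P(X_n\notin\mathcal N)$. This proves the upper bound with $J_*$.

Let $O$ be open, $z\in O$, $J(z)<\infty$ and $\varepsilon>0$. We choose $T$ so large that $O$ contains all elements which are sufficiently close to $z$ in $L^1[0,T]$. Propositions 3 and 4 yield an input $x$ with $I(x)\le J(z)+\varepsilon$, all of whose behaviors lie in $O$. By statement 1 of Lemma 2, the same holds for the behaviors of all inputs in some open neighborhood $\mathcal N$ of $x$. Hence $P(Z_n\in O)\ge P(X_n\in\mathcal N)$. This proves the lower bound with $J$.

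Applying both bounds to shrinking balls around $z$ gives $J_*(z)\le J(z)$, because $J_*$ is lower semicontinuous. $\square$

**4. Large deviations for stationary networks.** We now take $\mathbb T=\mathbb R$ and assume
$$\rho_j:=\sum_{k\in\mathcal K_j}\frac{\alpha_k}{\mu_k}<1\qquad\text{for every }j.\tag{11}$$
As in [12], the customers of each route are numbered relative to time 0 and carry their service times with them. A behavior is *admissible* if $\liminf_{t\to-\infty}|q(t)|/|t|=0$. This holds almost surely when $q$ is stationary.

We keep the definition (9), but set $J(z):=\infty$ unless $q$ vanishes at arbitrarily early times. To control the remote past, we let $\mathcal G(\varepsilon,w)$ be the set of inputs which satisfy, for all $r$, $k$ and $t$,
$$|a_r(t)-\alpha_rt|\le\varepsilon(w+|t|),\qquad|s_k(t)-\mu_kt|\le\varepsilon(w+|t|).$$

THEOREM 5. *Assume* (K), (C) *and* (11). *Let $(X_n)$ be random inputs on $\mathbb R$ which satisfy a large deviation principle with normalizing sequence $(b_n)$ and good rate function $I$. Suppose that, for every $\varepsilon>0$,*
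$$\lim_{w\to\infty}\limsup_{n\to\infty}b_n^{-1}\log P(X_n\notin\mathcal G(\varepsilon,w))=-\infty.\tag{12}$$
*Let $Z_n$ be almost surely an admissible behavior of $X_n$. Then $(Z_n)$ satisfies a large deviation principle with normalizing sequence $(b_n)$ and good rate function $J$. Formula* (10) *holds with admissible behaviors.*

REMARK 4. The stationary regime need not be unique. The theorem applies to every choice.

The proof rests on the following replacement for Lemma 2.

LEMMA 6. *There is an $\varepsilon_0>0$ for which the following statements hold whenever $I(x)<\infty$.*

1. *If $w>0$, $x_n\in\mathcal G(\varepsilon_0,w)$, $x_n\to x$, and $z_n$ is an admissible behavior of $x_n$, then a subsequence of $(z_n)$ converges to an admissible behavior of $x$.*
2. *If $z$ is an admissible behavior of $x$, then $q$ vanishes at arbitrarily early times and $J(z)\le I(x)$.*

PROOF. *Step 1: small disturbances do not prevent draining.* For a behavior with busy times $u$, we let $\Delta(t,t')$ be the supremum over $t''\in[t,t']$ of
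$$\sum_r|a_r(t'')-a_r(t)-\alpha_r(t''-t)|+\sum_k|d_k(t'')-d_k(t)-\mu_k(u_k(t'')-u_k(t))|.$$
Let $t_*\ge1$ be the constant of Lemma A.2. We claim that there is an $\varepsilon_*>0$ such that, for all behaviors, all $t$ and all $h>0$,
$$|q(t)|\le h\ \text{ and }\ \Delta(t,t+t_*h)\le\varepsilon_*h\quad\Longrightarrow\quad|q(t+t_*h)|\le h/4.\tag{13}$$
Otherwise there is a sequence of counterexamples. We shift and rescale them so that $t=0$, $h=1$, $a(0)=0$, $u(0)=0$ and $\Delta(0,t_*)\to0$. Along a subsequence the busy times and flows converge uniformly on $[0,t_*]$.

The limit is a fluid solution with nominal rates in the sense of Appendix A. Indeed, comparability passes to the limit. On a compact interval where the limit has $Q_j>0$, condition (3) eventually forces $\sigma_j<\mathrm{id}$, since the jumps of the flows tend to 0. So $y_j$ is constant there. The limit has $|q(0)|\le1$ and $|q(t_*)|\ge1/4$, which contradicts Lemma A.2.

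We put $\eta:=1/(2t_*)$ and call $t<0$ *light* if $|q(t)|\le\eta|t|$.

*Step 2: finite cost forces empty times.* Let $z$ be a behavior of $x$ and let $t_1$ be light. We define recursively
$$h_i:=|q(t_i)|,\qquad t_{i+1}:=t_i+t_*h_i.$$
Let $I_i$ be the part of $I(x)$ contributed by the $a_r$ on $[t_i,t_{i+1}]$ and by the $s_k$ on $[u_k(t_i),u_k(t_{i+1})]$. Then $\sum_iI_i\le I(x)$. By (2), there is a constant $C_1$ with
$$\Delta(t_i,t_{i+1})\le\varepsilon_*h_i/2+C_1I_i.$$
If $C_1I_i\le\varepsilon_*h_i/2$, then $h_{i+1}\le h_i/4$ by (13). Otherwise $h_i\le CI_i$, and counting arrivals gives
$$h_{i+1}\le h_i+|\alpha|t_*h_i+\Delta(t_i,t_{i+1})\le CI_i.$$
In both cases $h_{i+1}\le h_i/4+CI_i$. Therefore $\sum_ih_i\le\frac43(\eta|t_1|+CI(x))$, and $t_i$ increases to a limit
$$t_\infty\le t_1/3+CI(x).$$
By continuity $q(t_\infty)=0$. Thus, if there are arbitrarily early light times, then $q$ vanishes at arbitrarily early times. Together with the proof of statement 2 of Lemma 2, this gives statement 2.

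*Step 3: compactness.* Let $\varepsilon_0\le1$ be smaller than half of every nominal rate. Consider a behavior of an input in $\mathcal G(\varepsilon_0,w)$, and a light time $t\le-w$. On $[t,t/2]$ we have
$$0\ge d_k\ge a_r(t)-\eta|t|\ge-C|t|,$$
and hence $|u_k|\le C|t|$ by (4). It follows that $\Delta(t,t/2)\le C\varepsilon_0|t|$, where $C$ depends only on the network. For small $\varepsilon_0$, (13) with $h=\eta|t|$ shows that $t/2$ is light.

An admissible behavior has arbitrarily early light times. By repeated halving it therefore has one in every interval $[-2w',-w']$ with $w'\ge w$.

In the situation of statement 1, the busy times of the $z_n$ are consequently bounded on compacts, and so are the flows. The $\sigma_j$ are bounded below on compacts, because $d_k(t)\le a_r(\sigma_j(t))$ and $x_n\in\mathcal G(\varepsilon_0,w)$. The proof of Lemma 2 gives a subsequence which converges to a behavior of $x$. The limit has a light time in every interval $[-2w',-w']$ with $w'\ge w$, so it is admissible by Step 2. $\square$

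PROOF OF THEOREM 5. We repeat the proof of Theorem 1 with admissible behaviors and with Lemma 6 in place of Lemma 2. By (2), every level set of $I$ lies in some $\mathcal G(\varepsilon_0,w)$, so that $J_*$ has compact level sets. In both bounds we intersect the neighborhood $\mathcal N$ with $\mathcal G(\varepsilon_0,w)$. By (12), this is harmless for large $w$.

It remains to construct the approximating inputs. Let $J(z)<\infty$ and $T>0$. We choose $t_0<\min_j\sigma_j(-T)$ with $q(t_0)=0$. The functions
$$d(t_0+t)-d(t_0),\qquad\max\{\sigma_j(t_0+t)-t_0,0\},\qquad t\ge0,$$
form a fluid path on $\mathbb R_+$ of cost at most $J(z)$. We apply Proposition 4 to this path on $[0,T-t_0]$.

We move the resulting regular pairs back to start at $t_0$, and extend them into the past with nominal rates and $\sigma_j=\mathrm{id}$. This is possible by (11). Finally, we subtract a constant from the flows of each route and translate the graphs of the $s_k$ accordingly, so that all input components vanish at 0. None of these operations changes the cost.

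We obtain pairs $(x_m,z_m)$ which are regular on $[t_1,T]$ for every $t_1\le t_0$, with $\limsup_m I(x_m)\le J(z)$ and $z_m\to z$ on $[-T,T]$. By Lemma 6, every admissible behavior of $x_m$ is empty at some time $t_1\le t_0$. By Proposition 3, it coincides with $z_m$ on $[-T,T]$. This is what the lower bound requires. $\square$

**5. Example: renewal input processes.** We let the arrival processes be stationary renewal processes, and the service times of each class be independent and identically distributed. All these sequences are independent. Each inter arrival or service time $\zeta$ is strictly positive and satisfies $Ee^{\theta\zeta}<\infty$ for some $\theta>0$. We put
$$L(v):=\sup\{\theta-v\log Ee^{\theta\zeta}:\ \theta\in\mathbb R,\ Ee^{\theta\zeta}<\infty\}.$$
This is a local rate function with mean $1/E\zeta$, and $L(0)=\sup\{\theta:Ee^{\theta\zeta}<\infty\}$. In particular, $L(0)<\infty$ for phase-type and gamma distributions. We assume (K), (C) and (11), and set $X_n(t):=x(nt)/n$ and $b_n:=n$.

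By Theorem 3.1 of [13], an ordinary renewal process with this scaling satisfies a large deviation principle on $\mathbb R_+$ with good rate function $\int L(\dot x)\,dt$. A stationary renewal process consists of two independent ordinary ones, delayed by the forward and backward recurrence times. The sum of these delays has finite exponential moments of all orders below $L(0)$, while delaying a path by $t$ adds $tL(0)$ to its cost. Hence the delays do not affect the upper bound. They do not affect the lower bound either, since they are tight. So $(X_n)$ satisfies the large deviation principle with rate function $I$.

By Chernoff's bound, the probability of a deviation larger than $\varepsilon(w+|t|)$ at time $t$ is at most $Ce^{-c(w+|t|)}$, where $c>0$ depends on $\varepsilon$. Summing over integer $t$ and using monotonicity gives (12).

We consider any stationary regime of this network. One exists, for instance, if all stations are of Kelly type and the inter arrival times are unbounded and spread out [5]. An observer who needs no service and joins station $j$ at time $t$ leaves it at
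$$\tau_j(t):=\sup\{t':\sigma_j(t')\le t\}.$$
If route $r$ visits $j_1,\dots,j_m$, the sojourn time of an observer who enters it at time 0 is
$$W_r:=\tau_{j_m}\circ\dots\circ\tau_{j_1}(0).$$

COROLLARY 7. *Under these assumptions the following statements hold.*

1. *The stationary queue length vectors $q(0)/n$ satisfy a large deviation principle with normalizing sequence $(n)$ and the positively homogeneous good rate function $V(v):=\inf\{J(z):q(0)=v\}$. For every nonzero vector $c\ge0$,*
$$\lim_{n\to\infty}n^{-1}\log P(c\cdot q(0)\ge n)=-\inf_{c\cdot v\ge1}V(v)<0.$$
2. *If the values $L_k(0)$ of the service processes are all finite or all infinite, then for every route*
$$\lim_{n\to\infty}n^{-1}\log P(W_r\ge n)=-\inf\{J(z):W_r(z)\ge1\}<0.$$

PROOF. The map $z\mapsto q(0)$ is continuous at every $z$ with $J(z)<\infty$, which suffices for the contraction principle. Replacing $z$ by $\kappa z(\cdot/\kappa)$ multiplies $J$ by $\kappa$. Hence $V$ is homogeneous, and its infima over $\{c\cdot v\ge1\}$ and $\{c\cdot v>1\}$ agree. By (10) and Proposition 3, $J$ vanishes only at the empty path with nominal rates. Since $J$ is good, its infimum over a closed set which excludes this path is positive. This proves statement 1.

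The value $\tau_j(t)$ is jointly upper semicontinuous in $(\sigma_j,t)$ and nondecreasing in $t$. So $\{W_r\ge1\}$ is closed, which gives the upper bound and the strict inequality in statement 2. This set contains the open set
$$O:=\{z:\text{there are }t_0'=0,t_1',\dots,t_m'\text{ with }t_m'>1\text{ and }\sigma_{j_i}(t_i')<t_{i-1}'\text{ for }1\le i\le m\}.$$
Let $J(z)<\infty$ and $W_r(z)\ge1$. It suffices to show $\inf_OJ\le J(z)$. Truncating the departure times of the observer at 1 gives $0=t_0\le\dots\le t_m=1$ with $\sigma_{j_i}(t_i-)\le t_{i-1}$.

Suppose that all $L_k(0)$ are infinite. By (6) and (9), each $\sigma_j$ is strictly increasing. We choose $t_m'<1$ close to 1, and then $t'_{i-1}\in\,]\sigma_{j_i}(t'_i),t_{i-1}[$ for $i=m,\dots,2$. Then $\sigma_{j_1}(t_1')<0$. Therefore $\kappa z(\cdot/\kappa)\in O$ for every $\kappa>1$.

Suppose that all $L_k(0)$ are finite. We insert a pause at each $t_i$. Let $\psi$ be continuous with slope 1, except that it equals each of the values $t_i$ on an interval of length $2\varepsilon$. Let $t_i'$ be the midpoint of that interval, normalized by $t_0'=0$, and put $\chi(t):=\min\psi^{-1}(\{t\})$. We take the flows $d\circ\psi$ together with the right continuous versions of $t\mapsto\chi(\sigma_j(\psi(t)-))$. This is a fluid path of cost at most $J(z)+C\varepsilon$. It lies in $O$, because $t_m'>1$ and
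$$\chi(\sigma_{j_i}(t_i-))\le\chi(t_{i-1})<t_{i-1}'.\qquad\square$$

The rate function can also be compared with Kelly's product form. We put
$$V_0(v):=\sum_j\sum_{k\in\mathcal K_j}v_k\log\frac{\mu_jv_k}{\alpha_k\sum_{k'\in\mathcal K_j}v_{k'}}.$$

COROLLARY 8. *Suppose in addition that every station is of Kelly type, and let $c>0$. If each local rate function $L$, with mean $\bar v$, satisfies $L\ge c\,\ell(\cdot|\bar v)$, then $V\ge cV_0$. The same holds with both inequalities reversed. In particular, $V=cV_0$ if all inter arrival and service times are gamma distributed with shape parameter $c$.*

PROOF. For exponential distributions, the stationary probability of the queue length vector $v$ is
$$\prod_j\Big((1-\rho_j)\Big(\sum_{k\in\mathcal K_j}v_k\Big)!\prod_{k\in\mathcal K_j}\frac{(\alpha_k/\mu_j)^{v_k}}{v_k!}\Big);$$
see [9]. By Stirling's formula and the uniqueness of rate functions, $V=V_0$ in this case. By (8) and (9), $J$ is monotone and positively homogeneous in the family of local rate functions. A gamma distribution with shape $c$ has $L=c\,\ell(\cdot|\bar v)$. $\square$

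## APPENDIX A: FLUID NETWORKS WITH LINEAR INPUT

Given positive rates $\alpha_r$ and $\mu_k$, a *fluid solution* on $[t_1,t_2]$ is a pair $(d,u)$ with nondecreasing Lipschitz components and the following properties:

- We have $\dot a_r=\alpha_r$, $\dot d_k=\mu_k\dot u_k$ and $q_k\ge0$.
- We have $\sum_{k\in\mathcal K_j}\dot u_k\le1$, with equality almost everywhere on $\{Q_j>0\}$.
- Any two vectors $\mathbf A_j(t)$ and $\mathbf D_j(t')$ are comparable.

Statement 2 of the next lemma is due to Bramson [5]. We obtain both statements from one identity for a modification of his entropy. Uniqueness within the class of solutions with constant flows was proved for reentrant lines in [10].

LEMMA A.1. *Suppose that $\mu_k=\nu_j$ for all $j$ and $k\in\mathcal K_j$. Let $\xi_j\in\,]0,1]$, and define $f_{(r,0)}:=\alpha_r$ and $f_k:=\xi_jf_{k^-}$ for $k\in\mathcal K_j$. Suppose that $F_j:=\sum_{k\in\mathcal K_j}f_k\le\nu_j$, with equality if $\xi_j<1$.*

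1. *Every fluid solution with $q(t_1)=0$ satisfies $\dot d_k=f_k$ for all $k$.*
2. *If $F_j<\nu_j$ for every $j$, there is a $C$ such that every fluid solution satisfies $q(t)=0$ for $t\ge t_1+C|q(t_1)|$.*

PROOF. By comparability, the values of $\mathbf A_j$ and $\mathbf D_j$ lie on one nondecreasing curve. If there is a gap between their ranges, we fill it linearly. We parametrize this curve by the sum of its coordinates and denote its derivative by $(p_k)_{k\in\mathcal K_j}$, a probability vector. Then, almost everywhere,
$$\dot d_{k^-}=p_k(A_j)\dot A_j,\qquad\dot d_k=p_k(D_j)\dot D_j.$$
We put
$$g_j:=\sum_{k\in\mathcal K_j}p_k\log\frac{\nu_jp_k}{f_k},\qquad H(t):=\sum_j\int_{D_j(t)}^{A_j(t)}g_j.$$
The function $g_j$ is bounded, and $g_j\ge\log(\nu_j/F_j)\ge0$ by Jensen's inequality. Almost everywhere,
$$g_j(A_j)\dot A_j=\sum_{k\in\mathcal K_j}\dot d_{k^-}\log\frac{\dot d_{k^-}}{f_{k^-}}-\dot A_j\log\frac{\xi_j\dot A_j}{\nu_j},$$
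$$g_j(D_j)\dot D_j=\sum_{k\in\mathcal K_j}\dot d_k\log\frac{\dot d_k}{f_k}-\dot D_j\log\frac{\dot D_j}{\nu_j}.$$
In $\dot H$ the sums over classes telescope along the routes. The arrival terms vanish, and only the last classes $e_r:=(r,n_r)$ remain. Conservation of mass, applied to $d$ and to $f$, gives
$$\sum_r(\dot d_{e_r}-f_{e_r})=\sum_j\Big(\frac{\nu_j}{\xi_j}-\nu_j-\dot A_j+\dot D_j\Big).$$
Combining these identities, we obtain
$$\dot H=-\sum_r\ell(\dot d_{e_r}|f_{e_r})-\sum_j\delta_j,\qquad\delta_j:=\ell(\dot A_j|\nu_j/\xi_j)-\ell(\dot D_j|\nu_j).$$

On $\{Q_j>0\}$ we have $\dot D_j=\nu_j$, so that $\delta_j=\ell(\dot A_j|\nu_j/\xi_j)\ge0$. On $\{Q_j=0\}$ we have $\dot A_j=\dot D_j\le\nu_j$ almost everywhere, so that
$$\delta_j=\nu_j(1/\xi_j-1)-\dot D_j\log(1/\xi_j)\ge0,$$
with strict inequality if $\xi_j<1$. Hence $H$ is nonincreasing.

If $q(t_1)=0$, then $H\equiv0$ and all $\delta_j$ vanish almost everywhere. For $\xi_j=1$ this gives $\dot Q_j=0$, so $Q_j\equiv0$. For $\xi_j<1$ it gives $Q_j>0$, $\dot D_j=\nu_j$ and $\dot A_j=\nu_j/\xi_j$ almost everywhere. In both cases $D_j(t)=A_j(t_1+\xi_j(t-t_1))$. By comparability the same holds for the vectors $\mathbf D_j$ and $\mathbf A_j$. Statement 1 follows by induction along the routes.

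In statement 2 all $\xi_j$ equal 1, and $H$ lies between two positive multiples of $|q|$. Suppose $H(t)>0$, and let $j$ maximize $Q_j(t)$. If station $j$ is nonempty on $[t,t+\theta[$, then
$$\nu_j\theta=D_j(t+\theta)-D_j(t)\le F_j\theta+|\mathcal K_j|\,|q(t)|.$$
So it first empties after a time $\theta\le C_1H(t)$, provided $t+C_1H(t)\le t_2$. By Jensen's inequality and $\ell(v|w)\ge(w-v)^2/(2w)$ for $v\le w$,
$$H(t)-H(t+\theta)\ge\theta\,\ell\Big(\nu_j-\frac{Q_j(t)}\theta\,\Big|\,\nu_j\Big)\ge\frac{Q_j(t)^2}{2\nu_j\theta}\ge cH(t),$$
with a constant $c>0$. By iteration, $H$ vanishes from time $t_1+C_1H(t_1)/c$ on. $\square$

LEMMA A.2. *Under* (K) *and* (11) *there is a $t_*\ge1$ such that every fluid solution with nominal rates satisfies $q(t)=0$ for $t\ge t_1+t_*|q(t_1)|$.*

PROOF. We treat the strongly connected components of the routing graph in topological order. Suppose that the earlier components are empty from a time $t'\le t_1+C|q(t_1)|$ on. Fluid then enters the next component at nominal rates, and its content at $t'$ is at most $|q(t_1)|+|\alpha|(t'-t_1)$. If the component contains a cycle, statement 2 of Lemma A.1 applies. Otherwise it is a single station, whose workload $\sum_{k\in\mathcal K_j}q_k/\mu_k$ decreases at rate $1-\rho_j$ while it is positive. $\square$

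## APPENDIX B: APPROXIMATION BY REGULAR PAIRS

We first show that composition preserves the convergence of derivatives. The inner limit need not be absolutely continuous.

LEMMA B.1. *Let $F_m,F$ be nondecreasing absolutely continuous functions on $[0,T]$ which vanish at 0, with $\dot F_m\to\dot F$ in $L^1$. Let $\sigma_m,\sigma:[0,T]\to[0,T]$ be nondecreasing and vanish at 0. Suppose that $\sigma_m\to\sigma$ and $\dot\sigma_m\to\dot\sigma$ almost everywhere, and that $\sigma_m(T)\to\sigma(T)$. If $G_m:=F_m\circ\sigma_m$ and $G:=F\circ\sigma$ are absolutely continuous, then $\dot G_m\to\dot G$ in $L^1$.*

PROOF. Let $\Phi$ be continuously differentiable. The variation of $(F-\Phi)\circ\sigma$ is at most that of $F-\Phi$. Hence
$$\|\dot G-\dot\Phi(\sigma)\dot\sigma\|_1\le\|\dot F-\dot\Phi\|_1,$$
and likewise with the index $m$. Moreover, $\dot\Phi(\sigma_m)\dot\sigma_m\to\dot\Phi(\sigma)\dot\sigma$ almost everywhere. Since $\|\dot F-\dot\Phi\|_1$ can be made arbitrarily small, $\dot G_m\to\dot G$ in measure. These derivatives are nonnegative, and their integrals $G_m(T)$ converge to $G(T)$. Scheffé's lemma completes the proof. $\square$

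PROOF OF PROPOSITION 4. *Step 1: piecewise linear paths.* We enumerate the components of the open set $U_j:=\{t\in\,]0,T[\,:\sigma_j(t)<t\}$. At their endpoints $\sigma_j=\mathrm{id}$, except possibly at $T$. On the closure of each of the first $m$ components, we let $\sigma_j^m$ interpolate $\sigma_j$ linearly between $2^m+1$ equidistant points. Elsewhere we put $\sigma_j^m:=\mathrm{id}$. For $m\ge2$ we set
$$\hat\sigma_j:=(1-1/m)\sigma_j^m+\mathrm{id}/m.$$
We let $\hat a_r$ be the sum of $\mathrm{id}/m$ and the linear interpolation of $a_r$ with mesh $2^{-m}T$. We define the remaining flows $\hat d_k$ by (6). The dependence on $m$ is suppressed.

All these functions are piecewise linear and strictly increasing. The set $\hat U_j:=\{t\in\,]0,T[\,:\hat\sigma_j(t)<t\}$ is contained in $U_j$. The functions $\hat\sigma_j$ satisfy the hypotheses of Lemma B.1, because $\sigma_j$ is differentiable almost everywhere and $\dot\sigma_j=1$ almost everywhere off $U_j$. Let $\hat v$ be the derivative of $\hat d$. Induction along the routes gives $\hat v\to\dot d$ in $L^1[0,T]$.

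We divide $[0,T]$ into finitely many intervals on which $\hat v$ and the indicators of the $\hat U_j$ are constant. We let $\bar v$ be the step function obtained by averaging $\dot d$ over these intervals. Then $e:=|\hat v-\bar v|$ tends to 0 in $L^1$.

Let $\Lambda(v,t)$ be the integrand of (9), with rate vector $v$ and with $\hat\sigma$ in place of $\sigma$. Jensen's inequality, $\hat U_j\subset U_j$ and $M_j^0\le M_j^1$ give
$$\int_0^T\Lambda(\bar v(t),t)\,dt\le J(z).\tag{B.1}$$
The path $(\hat d,\hat\sigma)$ itself may have infinite cost. We repair this in the next two steps.

*Step 2: slowing down time.* If a local rate function $L$ with mean $w$ is finite at 0, convexity gives
$$L(v')\le L(v)+\omega_L(v-v')\quad\text{for }v'\le v,\qquad\omega_L(\delta):=L(0)-L(\min\{\delta,w\}).$$
The function $\omega_L$ is bounded, concave, nondecreasing and continuous, with $\omega_L(0)=0$. In particular, $\beta\omega_L(\delta/\beta)\le\omega_L(\delta)$ for $0<\beta\le1$.

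Let $\mathcal S$ be the set of stations which violate (C1). They satisfy (C2). Let $M$ be any of the functions $L_r$, $M_j^0$, or $M_j^1$ with $j\notin\mathcal S$. There are constants $\kappa\in\,]0,\min_k\mu_k]$ and $C$, and a bounded continuous nondecreasing function $\omega$ with $\omega(0)=0$, such that
$$M(v)\le C\ \text{ for }|v|\le\kappa,\qquad M(v')\le M(v)+\omega(|v-v'|)\ \text{ for }0\le v'\le v.$$
For $j\notin\mathcal S$, the second bound follows by using the minimizer $\beta$ of $v$ in (7) also for $v'$. For $j\in\mathcal S$, the function $M_j^0$ is nondecreasing by (8).

Let $\gamma\ge e/\kappa$ be a function on $[0,T]$. We will stretch time by the factor $1+\gamma$. This turns a cost term $M(\hat v)$ into $(1+\gamma)M(\hat v/(1+\gamma))$, where $M$ is evaluated at the relevant components. Inequality (1) holds for $M$ by convexity, so that
$$(1+\gamma)M\Big(\frac{\hat v}{1+\gamma}\Big)\le M(\min\{\hat v,\bar v\})+\gamma M\Big(\frac{(\hat v-\bar v)^+}{\gamma}\Big)\le M(\bar v)+\omega(e)+C\gamma.\tag{B.2}$$
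If $\mathcal S$ is empty, we take $\gamma:=e/\kappa$ and go to Step 4.

*Step 3: adding cross traffic.* For $j\in\mathcal S$ we let $\hat v^j$ and $\bar v^j$ be the sums of the components of $\hat v$ and $\bar v$ with indices in $\mathcal K_j$. We add to route $r_j$ departures with density
$$\varphi_j:=(\bar v^j-\hat v^j+\mu_j\gamma)\,1_{\hat U_j}.$$
Since $e\le\mu_j\gamma$, we have $0\le\varphi_j\le2\mu_j\gamma$. To preserve (6), we add arrivals with density $\psi_j:=\Gamma_j\varphi_j$. Here $\Gamma_j$ maps a density to the density of its image under $\hat\sigma_j$. This positive linear operator preserves integrals and step functions, and it is bounded on $L^\infty$. No other route is affected.

On $\hat U_j$, the stretched cost of station $j$ is now
$$(1+\gamma)L_j\Big(\frac{\bar v^j+\mu_j\gamma}{1+\gamma}\Big)\le L_j(\bar v^j),\tag{B.3}$$
by (1). Off $\hat U_j$, (B.2) still applies to this station. It remains to choose $\gamma$ so that the additional arrivals are cheap.

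We put $K:=2\sum_{j\in\mathcal S}\mu_j$ and
$$\Gamma:=\frac1K\sum_{j\in\mathcal S}\mu_j\Gamma_j,\qquad\gamma^{(N)}:=\sum_{i=0}^N\Gamma^i(e/\kappa),\qquad 0\le N\le\infty.$$
The operator $\Gamma$ has norm $1/2$ on $L^1$, so that $\int\gamma^{(N)}\le2\int e/\kappa$. For $\gamma=\gamma^{(\infty)}$ we have
$$\psi_j\le2\mu_j\Gamma_j\gamma\le2K\Gamma\gamma\le2K\gamma.$$
By (C2), $L_{r_j}$ is bounded on $[0,\kappa+2K]$. For this $\gamma$, the argument for (B.2) therefore gives
$$(1+\gamma)L_{r_j}\Big(\frac{\hat v_{(r_j,0)}+\psi_j}{1+\gamma}\Big)\le L_{r_j}(\bar v_{(r_j,0)})+\omega(e)+C\gamma,\tag{B.4}$$
with $C$ independent of $m$.

The function $\gamma^{(\infty)}$ need not be a step function, so we truncate the series. We fix $m$. Since $\Gamma$ is bounded on $L^\infty$, interpolation shows that its norm on $L^p$ is below 1 for some $p>1$. Hence $\gamma^{(N)}$ and the corresponding $\psi_j$ converge in $L^p$ as $N\to\infty$. By (C2), the left-hand side of (B.4) is continuous in $(\gamma,\psi_j)$ and bounded by a multiple of $1+\gamma+\psi_j^p$. Its integral therefore converges as $N\to\infty$.

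We take $\gamma:=\gamma^{(N)}$ with $N$ finite and so large that the integrated form of (B.4) holds for all $j\in\mathcal S$ up to an error $1/m$. The bounds (B.2) for the other terms and (B.3) hold for every $N$.

*Step 4: construction of the input.* Let $(d',\hat\sigma)$ be the path including the additional traffic. We put
$$\theta(t):=t+\int_0^t\gamma,\qquad T_m:=\theta(T),\qquad z_m:=\big(d'\circ\theta^{-1},\ \theta\circ\hat\sigma\circ\theta^{-1}\big).$$
This is a fluid path on $[0,T_m]$ with piecewise linear, strictly increasing components. Since $\int\gamma\to0$, the mass of the additional traffic tends to 0 and $\theta\to\mathrm{id}$ uniformly. Hence $z_m\to z$ on $[0,T]$ in the asserted sense. By (B.1)–(B.4), the cost of $z_m$ on $[0,T_m]$ is at most
$$J(z)+C\int_0^T(\omega(e)+\gamma)\,dt+\frac Cm=J(z)+o(1).$$

On each interval where $z_m$ is linear, we choose for every station a minimizer $\beta$ in (7), using $M_j^1$ or $M_j^0$ as in (9). At stations of Kelly type we take it proportional to the departure rates. All $\beta_k$ are positive, since the departure rates are positive and the cost is finite.

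We define $u_k$ by $\dot u_k=\beta_k$ and $u_k(0)=0$. With the flows of $z_m$ we put $s_k:=d_k\circ u_k^{-1}$. We continue the $s_k$ and the arrival flows with nominal slopes, and call the resulting input $x_m$. Conditions (3) and (4) hold by construction. Condition (5) holds because $|\beta|\le1$, with equality on the set $\{\sigma_j<\mathrm{id}\}$, which contains every interval $]\sigma_j(t),t[$. At a station of Kelly type the slopes $\dot d_k/\beta_k$ coincide.

Thus $(x_m,z_m)$ is a regular pair on $[0,T_m]$. By a change of variables, $I(x_m)$ equals the cost of $z_m$ on $[0,T_m]$. $\square$
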